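# Reconstructing Lie algebras in the Verlinde category from fusion rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a connected symmetric fusion category in characteristic $p\geq5$ is determined by its fusion rules. The proof rests on analogues, for linearly reductive Lie algebras in the Verlinde category, of theorems of Chevalley and Kostant on invariant polynomials. These also give a product formula for the number of simple modules and a normal form for the bracket. The results hold in every length and use no classification.

## Introduction

Fix an algebraically closed field $\mathbf k$ of characteristic $p\geq5$. By a theorem of Ostrik [Os], every symmetric fusion category over $\mathbf k$ has a fibre functor to the Verlinde category $\mathsf{Ver}_p$. Classifying such categories therefore means classifying finite linearly reductive group schemes in $\mathsf{Ver}_p$. The part of this problem with no classical counterpart concerns simple linearly reductive Lie algebras in the even subcategory $\mathsf{Ver}_p^+$. Standard examples come from restricting simple algebraic groups to a principal $\mathrm{SL}_2$, and [CEO1, Conjecture 4.1] predicted that there are no others. Newton [Ne] classified the simple based Lie algebras of length at most 3, and found a further example in characteristic 29.

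In arbitrary length, the closest earlier result is the computation of Chevalley–Eilenberg cohomology by Etingof and Hu [EH]. The difficulty is that these Lie algebras contain no copy of the unit object, so they have no Cartan subalgebra, roots or highest weights. We show that they nevertheless have a good invariant theory, strong enough to recover the bracket from tensor product multiplicities.

Write $K(\mathcal C)$ for the Grothendieck ring of a symmetric fusion category $\mathcal C$ over $\mathbf k$. A ring isomorphism is *based* if it matches the classes of simple objects. We call $\mathcal C$ *connected* if $K(\mathcal C)\otimes\mathbf k$ is local, or equivalently if its group scheme in $\mathsf{Ver}_p$ is connected. Our main result is the following.

**Theorem 1.** *Let $\mathcal C$ and $\mathcal C'$ be symmetric fusion categories over $\mathbf k$, with $\mathcal C$ connected. Then every based isomorphism $K(\mathcal C)\to K(\mathcal C')$ is induced by a symmetric tensor equivalence $\mathcal C\to\mathcal C'$.*

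Connectedness cannot be dropped, as the dihedral and quaternion groups of order 8 show. The analogous theorem for connected reductive groups in characteristic zero is due to Kazhdan, Larsen and Varshavsky [KLV], who use highest weights. Reconstruction theorems for particular quantum group fusion rules, such as [KW, TW, MW], analyse endomorphism algebras type by type. Theorem 1 applies to all connected categories at once, including any not yet discovered.

The proof goes through two structure theorems. We denote the simple objects of $\mathsf{Ver}_p$ by $L_0=\mathbf 1,\dots,L_{p-2}$. Our conventions on linearly reductive Lie algebras are in §2.1.

**Theorem 2.** *Let $\mathfrak g=L_{2e_1}\oplus\dots\oplus L_{2e_r}$ be a linearly reductive Lie algebra in $\mathsf{Ver}_p^+$. Its algebra of invariant polynomials is a complete intersection*
$$S(\mathfrak g^*)^{\mathfrak g}\cong\mathbf k[P_1,\dots,P_r]/(f_1,\dots,f_r),\qquad \deg P_i=e_i+1,\quad \deg f_i=p-e_i .$$
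*It is the associated graded algebra of $K(\mathsf{Rep}(\mathfrak g,\phi))\otimes\mathbf k$. In particular, the number of simple objects of $\mathsf{Rep}(\mathfrak g,\phi)$ is*
$$\prod_{i=1}^r\frac{p-e_i}{e_i+1}.$$

**Theorem 3.** *Let $\mathfrak g=\bigoplus_a M_a\otimes L_{2a}$ be a simple linearly reductive Lie algebra in $\mathsf{Ver}_p^+$. Then $\dim M_1=1$, and $\mathfrak g$ has a non-degenerate invariant form. The components $L_{2a}\otimes L_{2b}\to L_{2c}$ of the bracket vanish when $a+b+c$ is even. The others are multiples of the Poisson bracket of spherical harmonics, and the multiples define a symmetric trilinear form on $\bigoplus_aM_a$. This form is computed from the invariant polynomials by Equation (3.2).*

We do not settle the classification itself, nor Newton's question whether all simple based Lie algebras come from simple Lie superalgebras. Theorem 1 does reduce the first of these to a problem about fusion rings: to identify a category with a known one, it suffices to identify its fusion rules.

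Theorem 2 is deduced from [EH] by adapting the classical transgression argument of H. Cartan and Borel [Bo]. Theorem 3 uses a substitute for Kostant's slice [Ko], in which invariants are expanded along the canonical subalgebra $L_2$. The link with fusion rules is that Frobenius–Perron dimensions determine Casimir eigenvalues.

Section 1 prepares some $\mathrm{SL}_2$ calculations. Sections 2 and 3 prove Theorems 2 and 3. Section 4 reconstructs a simple Lie algebra from its fusion rules. Section 5 completes the proof of Theorem 1 and treats examples.

## 1. $\mathrm{SL}_2$ combinatorics on the sphere

We begin with a model of $\mathsf{Ver}_p^+$ in which the coefficients we need are visibly non-zero. Throughout the paper, formulas written with elements are to be read on points with values in commutative algebras in $\mathsf{Ver}_p^+$.

**1.1. Harmonic polynomials.** Put $\ell=(p-3)/2$, and write $H_a=L_{2a}$ for $0\leq a\leq\ell$. Call $(a,b,c)$ *admissible* if it satisfies the triangle inequalities and $a+b+c\leq p-2$. The space $\operatorname{Hom}(H_a\otimes H_b\otimes H_c,\mathbf 1)$ is one-dimensional for admissible triples and zero otherwise.

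Let $V=\mathbb Z_{(p)}^3$ with its dot product. Over $\mathbf k$ the group $\mathrm{SO}(V)$ becomes $\mathrm{PGL}_2$. We realise $H_a$ as the image in $\mathsf{Ver}_p^+$ of the harmonic polynomials of degree $a$ in $\nu\in V$. For polynomials $y,y'$ in $\nu$, set
$$\{y,y'\}=\nu\cdot(\nabla y\times\nabla y'),\qquad I(y)=\text{the mean of }y\text{ over the unit sphere}.$$
A monomial of odd degree has mean zero, and one of degree $2j$ has mean in $\frac1{(2j+1)!!}\mathbb Z$. So $I$ is $p$-integral in degrees at most $p-2$. Equivariant expressions built from these operations within this range define morphisms in $\mathsf{Ver}_p^+$, and identities between them can be checked over $\mathbb R$.

Let $\mathfrak s=\mathfrak{sl}(L_1)$. We identify it with $H_1$ by $x\mapsto x\cdot\nu$. Its bracket and its canonical action on each $H_a$ are then given by $\{\,,\}$. Write $S^n=S^n(\mathfrak s^*)$, with $S^n=0$ for $n<0$, and put $q(x)=x\cdot x$. For $n<p$, the object $S^n$ is the image of the polynomials of degree $n$ in $x$. We have
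$$S^n=\bigoplus_j q^jH_{n-2j}\quad(n\leq\ell),\qquad\qquad q^j\neq0\quad(j\leq\ell).\tag{1.1}$$
The first statement is the harmonic decomposition, whose denominators are prime to $p$. The second holds because the $j$-th power of the Laplacian sends $q^j$ to $(2j+1)!$.

Let $\Pi_a(t)$ be the Legendre polynomial of degree $a$, made homogeneous by powers of $q$. Its coefficients lie in $\mathbb Z[\frac12]$. The zonal harmonic $\xi_a=\Pi_a(x\cdot\nu)$ spans $\operatorname{Hom}(\mathbf 1,S^a\otimes H_a)$, and
$$I(\xi_a\xi_a)=q^a/(2a+1).\tag{1.2}$$
If $(a,b,c)$ is admissible and $a+b+c=2s$, then Adams' formula [Ad] reads
$$I(\xi_a\xi_b\xi_c)=\frac{(2s-2a)!\,(2s-2b)!\,(2s-2c)!}{(2s+1)!}\left(\frac{s!}{(s-a)!\,(s-b)!\,(s-c)!}\right)^2q^s.\tag{1.3}$$
This is non-zero in $\mathsf{Ver}_p^+$, since $2s\leq p-3$. If instead $a+b+c=2s+1$, then
$$I\big((\Pi_a\Pi_b\Pi_c)'(x\cdot\nu)\big)=q^s\neq0.\tag{1.4}$$
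Indeed, for $q=1$ the left side is $\frac12\int_{-1}^1(\Pi_a\Pi_b\Pi_c)'\,dt$, and $\Pi_a(\pm1)=(\pm1)^a$.

**Lemma 1.2.** *Let $1\leq a\leq\ell$, and define $D:S^n\otimes H_a\to S^{n+1}\otimes H_a$ by $F\mapsto\{x\cdot\nu,F\}$.*

1. *If $n\leq\ell$, multiplication by $\xi_a$ is an injection $S^{n-a}\to S^n\otimes H_a$.*
2. *If $n\leq\ell-1$, its image is the kernel of $D$.*

*Proof.* By (1.2), pairing $q^j\xi_l$ with $\xi_l$ gives a unit times $q^{j+l}$. Hence $q^jH_l\neq0$ whenever $j+l\leq\ell$. Multiplying by $\xi_a$ and then pairing with $\xi_a$ is multiplication by $q^a/(2a+1)$. This is injective on each summand $q^jH_l$ of $S^{n-a}$, because $j+a+l\leq n$. These summands are pairwise non-isomorphic, so (1) follows.

For (2), we have $D\xi_a=0$, so it suffices to compare multiplicities of each $H_j$. Put
$$l_-=|j-a|,\qquad l_+=\min(j+a,\ p-2-j-a).$$
By (1.1), a morphism $F:H_j\to S^n\otimes H_a$ has one coordinate $F_l$ for each $l\in[l_-,l_+]$ with $l\leq n$ and $l\equiv n\pmod2$. The map $D$ sends coordinate $l$ to coordinates $l\pm1$.

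We claim that the coefficient is non-zero whenever $l\pm1\in[l_-,l_+]$. It is a product of three factors. One comes from the non-zero action of $\mathfrak s$ on $H_a$. Another is the component $H_l\otimes H_1\to H_{l\pm1}$ of multiplication of polynomials. This is non-zero for $l+1$ by considering highest weight vectors. It is non-zero for $l-1$ because the Laplacian of $x_ih$ is $2\partial_ih$ for harmonic $h$. The third factor is an associator coefficient for the admissible triples
$$(1,a,a),\quad(l,a,j),\quad(l\pm1,a,j),\quad(l,1,l\pm1).$$
The last triple is degenerate, so the Racah formula [Ne, (1.3)] for this coefficient has a single term. All factorials in that term have arguments less than $p$. This proves the claim.

Now let $F\neq0$ and $DF=0$. By the claim, the largest $l$ with $F_l\neq0$ is $l_+$ and the smallest is $l_-$. So $l_+\equiv l_-\equiv n\pmod 2$, which forces $l_+=j+a\leq n$. Moreover $F$ is determined by $F_{l_+}$. Thus $H_j$ occurs in $\ker D$ at most once, and only if it occurs in $S^{n-a}$. ∎

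**Lemma 1.3.** *Let $(a,b,c)$ be admissible with odd sum, and put $\tau(y,y',y'')=I(\{y,y'\}y'')$.*

1. *The morphism $h_a(y',y'')=I(\Pi_a'(x\cdot\nu)y'y'')$ is the unique $h:H_b\otimes H_c\to S^{a-1}$ satisfying*
$$h(\{y',x\cdot\nu\},y'')=\tau(y',\xi_a,y'').$$
2. *The morphism $\tau:H_a\otimes H_b\otimes H_c\to\mathbf 1$ is non-zero in $\mathsf{Ver}_p^+$.*

*Proof.* The chain rule gives $\{y',\xi_a\}=\Pi_a'(x\cdot\nu)\{y',x\cdot\nu\}$, so $h_a$ is a solution. The difference of two solutions, viewed in $\operatorname{Hom}(\mathbf 1,S^{a-1}\otimes H_b\otimes H_c)$, is killed by $D$ acting on $H_b$. By Lemma 1.2 it is $\xi_b$ times an element of $\operatorname{Hom}(\mathbf 1,S^{a-1-b}\otimes H_c)$. This space is zero since $c\geq a-b$, which proves (1).

The form $\tau$ is alternating. If it were zero, then $h_a,h_b,h_c$ would all vanish by uniqueness. But $h_a(\xi_b,\xi_c)+h_b(\xi_c,\xi_a)+h_c(\xi_a,\xi_b)$ is the left side of (1.4). ∎

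## 2. Invariant polynomials

In this section we recall the necessary background and prove Theorem 2.

**2.1. Linearly reductive Lie algebras.** Following [Ne, §2], a Lie algebra $\mathfrak g$ in $\mathsf{Ver}_p^+$ is *based* if there is a homomorphism $\phi:\mathfrak s\to\mathfrak g$ inducing the canonical action of $\mathfrak s$ on $\mathfrak g$. Such a $\phi$ is unique. Let $\mathsf{Rep}(\mathfrak g,\phi)$ be the category of $\mathfrak g$-modules in $\mathsf{Ver}_p^+$ on which $\mathfrak s$ acts canonically.

By a *linearly reductive Lie algebra* we mean a based Lie algebra of finite length such that $\operatorname{Hom}(\mathbf 1,\mathfrak g)=0$ and $\mathcal C=\mathsf{Rep}(\mathfrak g,\phi)$ is semisimple. Write $\mathfrak g=\bigoplus_{i=1}^rH_{e_i}$, so that $1\leq e_i\leq\ell$. The algebras $S(\mathfrak g^*)$ and $\bigwedge\mathfrak g^*$ have finite length.

Let $G$ be the group scheme with $\mathcal O(G)=U(\mathfrak g)^*$. The algebra $\mathcal O(G)$ is local, with associated graded $S(\mathfrak g^*)$. Tannakian reconstruction [De] gives
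$$\mathcal O(G)=\bigoplus_XX^*\otimes X,\tag{2.1}$$
where $X$ runs over the simple objects of $\mathcal C$. In particular $U(\mathfrak g)$ is a product of internal matrix algebras, so $\mathfrak g$ is also linearly reductive in the sense of [EH].

We write $Y^{\mathfrak g}=\operatorname{Hom}_{\mathcal C}(\mathbf 1,Y)$, an exact functor of $Y$, and put
$$A=S(\mathfrak g^*)^{\mathfrak g},\qquad\mathcal K=K(\mathcal C)\otimes\mathbf k .$$
By (2.1), the characters $\chi_X$ identify $\mathcal K$ with the algebra of conjugation invariants in $\mathcal O(G)$. Filter $\mathcal K$ by letting $F^d$ be its intersection with the $d$-th power of the augmentation ideal. Exactness gives
$$\operatorname{gr}\mathcal K=A.\tag{2.2}$$

We use two known results.

- **(C1)** [EH, Theorem 1.1]. The Chevalley–Eilenberg cohomology $H=H^\bullet(\mathfrak g)$ is an exterior algebra on $r$ copies of $\mathbf 1$, in degrees $2e_i+1$. For every $Y\in\mathcal C$ we have $H^\bullet(\mathfrak g,Y)=H\otimes Y^{\mathfrak g}$.
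- **(C2)** [Et, Proposition 5.1], [EH, Proposition 3.1]. The homology of the Koszul complex $\bigwedge\mathfrak g^*\otimes S(\mathfrak g^*)$ is an exterior algebra on $r$ copies of $\mathbf 1$, lying in $\bigwedge^{2e_i+1}\otimes S^{p-1-2e_i}$.

**2.2. The Weil algebra.** Let $W=\bigwedge\mathfrak g^*\otimes S(\mathfrak g^*)$, where the exterior generators $\vartheta$ have degree 1 and the symmetric generators $u$ have degree 2. Give it the differential
$$d\vartheta=u-\tfrac12[\vartheta,\vartheta],\qquad du=[u,\vartheta].$$
In §§2.2–2.4, degrees refer to this grading. The substitution $u\mapsto u-\frac12[\vartheta,\vartheta]$ identifies $W$ with the Koszul complex. So by (C2),
$$H^\bullet(W^{\mathfrak g})=\textstyle\bigwedge(y_1,\dots,y_r),\qquad\deg y_i=2(p-e_i)-1\geq p+2.\tag{2.3}$$

The subalgebra $A\subset W^{\mathfrak g}$ consists of cocycles. Filter $W^{\mathfrak g}$ by symmetric degree. The associated graded complex is the invariant Chevalley–Eilenberg complex with coefficients in $S(\mathfrak g^*)$. By (C1), its cohomology is $A\otimes H$.

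**Proposition 2.3.** *There are elements $c_i\in W^{\mathfrak g}$ of degree $2e_i+1$ such that $P_i=dc_i$ lies in $A$, and such that the components of the $c_i$ in $\bigwedge\mathfrak g^*$ represent generators of $H$.*

*Proof.* Let $n\leq p-2$ be odd, and suppose the $c_i$ of degree less than $n$ have been found. Let $E=A\otimes\bigwedge(c_i)$ be the Koszul complex over $A$ of the corresponding $P_i$. Let $H'\subset H$ be the subalgebra generated by the classes of these $c_i$.

The map $E\to W^{\mathfrak g}$ is filtered. On the cohomology of the associated graded complexes it induces the inclusion $A\otimes H'\to A\otimes H$. The cokernel vanishes below degree $n$, and in degree $n$ it is spanned by the new generators of $H$. In degree $n+1$ it has no terms of positive symmetric degree. Hence the cone of $E\to W^{\mathfrak g}$ is acyclic below degree $n$, and the new generators survive in its cohomology.

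Together with (2.3), this has two consequences. First, $E$ is acyclic in degrees $1,\dots,n$. Second, each new generator, taken modulo $H'$, lifts to some $c\in W^{\mathfrak g}$ such that $dc$ is the image of a cocycle $\eta\in E$ of degree $n+1$.

Let $R$ be the polynomial ring on the $P_i$ found so far. We claim that $R\to A$ is bijective in degrees at most $n$. It is surjective there, since the zeroth Koszul homology $A/(P_i)$ vanishes in degrees $1,\dots,n$. Suppose $f=\sum a_iP_i$ is a non-zero element of the kernel of least degree, and that this degree is at most $n$. Then $\sum a_ic_i$ is a cocycle in $E$, hence a boundary. All coefficients involved have degree below that of $f$, where $R$ and $A$ agree. So $\sum a_ic_i$ is already a boundary over $R$. This gives $f=0$, a contradiction.

Every $c_i$ has degree at least 3. So the Koszul homology of $E$ in total degree $n+1$ and exterior degree $j\geq2$ involves only coefficients of degree at most $n-1$. It therefore agrees with the corresponding homology over $R$, which is zero. Since $n+1$ is even, $\eta$ has no terms of odd exterior degree. Thus $\eta=P+d\eta'$ with $P\in A$ and $\eta'\in E$, and $c-\eta'$ is the required element. ∎

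**2.4. Proof of Theorem 2.** Let $E=A\otimes\bigwedge(c_1,\dots,c_r)$. The algebra map $E\to W^{\mathfrak g}$ is a quasi-isomorphism, since it is one on associated graded complexes. By (2.3), the Koszul homology of $P_1,\dots,P_r$ over $A$ is an exterior algebra on $r$ generators of odd total degree.

Choose these generators homogeneous for the exterior degree as well. Each then has odd exterior degree. Their product is non-zero and has exterior degree at most $r$, so each has exterior degree 1.

It follows that the zeroth Koszul homology is $\mathbf k$, so the $P_i$ generate $A$. The first Koszul homology is the space of minimal relations among the $P_i$. It has a basis in total degrees $2(p-e_i)-1$, corresponding to relations of polynomial degree $p-e_i$. As $A$ is finite-dimensional, these $r$ relations form a regular sequence. Hence, for the polynomial grading,
$$\sum_d(\dim A_d)\,t^d=\prod_{i=1}^r\frac{1-t^{p-e_i}}{1-t^{e_i+1}}.\tag{2.4}$$
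The remaining assertions follow from (2.2) and from setting $t=1$. ∎

## 3. Expansion along the canonical subalgebra

In this section $\mathfrak g=\bigoplus_aM_a\otimes H_a$ is a simple linearly reductive Lie algebra, and we prove Theorem 3. From now on $A$ carries the polynomial grading.

**3.1. The invariant form.** By (2.4), $A_1=0$ and $\dim A_2=\dim M_1$. We have $M_1\neq0$ since $\phi\neq0$, and $\dim A_2\leq1$ by Schur's lemma. So $\dim M_1=1$, and $\mathfrak g$ has a non-degenerate symmetric invariant form $(\,,)$.

Normalise the form to restrict to the dot product on $\mathfrak s$, and write $q$ also for the quadratic form on $\mathfrak g$. Then
$$(u\otimes y,\ v\otimes y')=\langle u,v\rangle I(yy')$$
for non-degenerate symmetric forms $\langle\,,\rangle$ on the $M_a$, with distinct $M_a$ orthogonal. We have $\mathfrak g=\mathfrak s\oplus\mathfrak p$, where $\mathfrak p=\bigoplus_{a\geq2}M_a\otimes H_a$.

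For $P,Q\in A$, let $\nabla P$ be the gradient and set $\Gamma(P,Q)=(\nabla P,\nabla Q)\in A$. Let $\operatorname{res}$ denote restriction of polynomials to $\mathfrak s$, and put $\bar\nabla P=\operatorname{res}\nabla P$.

For $x\in\mathfrak s$ and $y\in\mathfrak p$, expand $f\in A_d$ as $f(x+y)=\sum_kf_k(x,y)$, where $f_k$ has degree $k$ in $y$. We call the first non-zero $f_k$ the *leading term* of $f$, and $k$ its *order*.

**Proposition 3.2.** *Let $d\leq\ell+1$. The leading terms of order $k$ of elements of $A_d$ are exactly the non-zero linear combinations of the products*
$$q(x)^j\prod_{i=1}^k\big(u_i\otimes\xi_{a_i},\,y\big),\qquad u_i\in M_{a_i},\quad a_i\geq2,\quad 2j+\sum_i(a_i+1)=d.$$
*In particular, for every $a$ and every $u\in M_a$ there is $P_u\in A_{a+1}$ with $\bar\nabla P_u=u\otimes\xi_a$.*

*Proof.* Let $f_k$ be the leading term of $f$. Since $k<p$, we may regard it as a symmetric element of $\operatorname{Hom}(\mathbf 1,S^{d-k}\otimes\mathfrak p^{\otimes k})$. For $k\leq1$ it has the stated form by (1.1).

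Let $k\geq2$, so that $d-k\leq\ell-1$. For $z\in\mathfrak p$, the derivative of $f$ in the direction $[z,x+y]$ vanishes. Take the component of this identity of degree $k-1$ in $y$. Since $[z,x]\in\mathfrak p$ and the lower components of $f$ are zero, it says that the derivative of $f_k$ in the direction $[z,x]$ vanishes. In other words, $f_k$ is killed by $D$ acting on any one factor $\mathfrak p$.

Split $\mathfrak p^{\otimes k}$ into tensor products of simple objects. By Lemma 1.2(2), each component of $f_k$ is divisible by $\xi_{a_1}$ in the first factor. By Lemma 1.2(1), the quotient is still killed by $D$ on the other factors. Repeating this removes all $k$ factors and leaves a multiple of a power of $q$. So $f_k$ has the stated form.

Filtering $A_d$ by order now bounds its dimension. The bound is the number of monomials of degree $d$ in one variable of degree 2 together with $\dim M_a$ variables of degree $a+1$ for each $a\geq2$. The relations in Theorem 2 have degree at least $\ell+3$, so this bound equals $\dim A_d$. Therefore every combination occurs.

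The last assertion is the case $k=1$, $j=0$ when $a\geq2$. For $a=1$, take a multiple of $q$. ∎

**3.3. Proof of Theorem 3.** Invariance of $P\in A$ gives $[\nabla P(x),x]=0$ for $x\in\mathfrak g$, and also
$$\operatorname{Hess}_xP([z,x],z')=([z,\nabla P(x)],z').\tag{3.1}$$
Taking $z=\nabla Q(x)$ shows that $[\nabla P,\nabla Q]=0$ for all $P,Q\in A$.

Let $(a,b,c)$ be admissible, and take $u\in M_a$, $v\in M_b$, $w\in M_c$. The expression $([u\otimes y,v\otimes y'],w\otimes y'')$ defines a morphism $H_a\otimes H_b\otimes H_c\to\mathbf 1$.

Suppose $a+b+c$ is even. By (1.3), this morphism is a scalar multiple of $I(yy'y'')$. Its value on $(\xi_a,\xi_b,\xi_c)$ is $\operatorname{res}([\nabla P_u,\nabla P_v],\nabla P_w)=0$. By (1.3) again, the scalar is zero.

Suppose $a+b+c$ is odd. By Lemma 1.3(2), the morphism equals $\gamma(u,v,w)\tau$ for a unique scalar $\gamma(u,v,w)$. Both $([\,,],\,)$ and $\tau$ are alternating, so $\gamma$ is symmetric. We set $\gamma=0$ on all other triples.

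Restrict (3.1) for $P_u$ to $x\in\mathfrak s$. By Lemma 1.3(1),
$$\operatorname{res}\operatorname{Hess}P_u(v\otimes y',w\otimes y'')=\gamma(u,v,w)\,h_a(y',y'').$$
We also have $\Gamma(P,\Gamma(Q,Q'))=\operatorname{Hess}Q(\nabla Q',\nabla P)+\operatorname{Hess}Q'(\nabla Q,\nabla P)$. Summing over cyclic permutations of $u,v,w$ and applying (1.4) gives
$$\operatorname{res}\sum_{\rm cyc}\Gamma\big(P_u,\Gamma(P_v,P_w)\big)=2\,\gamma(u,v,w)\,q^{(a+b+c-1)/2}.\tag{3.2}$$
The power of $q$ here is non-zero, so (3.2) determines $\gamma$. ∎

## 4. Reconstruction of simple Lie algebras

**Theorem 4.1.** *Let $\mathfrak g$ and $\mathfrak g'$ be simple linearly reductive Lie algebras. Every based isomorphism $\theta:K(\mathsf{Rep}(\mathfrak g,\phi))\to K(\mathsf{Rep}(\mathfrak g',\phi'))$ is induced by a unique Lie algebra isomorphism $\mathfrak g\to\mathfrak g'$.*

The proof occupies the rest of this section. We first show that $\theta$ respects the Casimir operator and the filtration. We then construct the isomorphism and check that it induces $\theta$. Primes indicate objects attached to $\mathfrak g'$.

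**4.2. The Casimir operator.** The map $\theta$ preserves Frobenius–Perron dimensions. The numbers $\operatorname{FPdim}H_a=\sin((2a+1)\pi/p)/\sin(\pi/p)$ are linearly independent over $\mathbb Q$. So $X$ and $\theta X$ have isomorphic underlying objects in $\mathsf{Ver}_p^+$. Equivalently, $\theta$ commutes with restriction of characters to $\mathfrak s$.

Let $\Omega$ be the Casimir element of $\mathfrak g$. It acts on a simple module $X$ by a scalar $\omega_X$. It acts on $\mathcal O(G)$ as a differential operator, with $\Omega\chi_X=\omega_X\chi_X$.

The trace form of $X$ equals $\lambda_X(\,,)$ for some scalar $\lambda_X$. Restricting to $\mathfrak s$ shows that $\lambda_X$ depends only on the underlying object of $X$. Taking the trace of $\Omega$ gives
$$\omega_X\dim X=\lambda_X\dim\mathfrak g .$$
Simple objects of a semisimple tensor category have non-zero dimension. Hence $\theta\Omega=\varepsilon\,\Omega'\theta$, where $\varepsilon=\dim\mathfrak g/\dim\mathfrak g'$.

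For $f,h\in\mathcal K$, put
$$\widetilde\Gamma(f,h)=\tfrac12\big(\Omega(fh)-f\,\Omega h-h\,\Omega f\big).$$
This is the pairing of the left-invariant derivatives of $f$ and $h$. Such derivatives induce the partial derivatives on $\operatorname{gr}\mathcal O(G)=S(\mathfrak g^*)$. Therefore $\widetilde\Gamma(F^d,F^{d'})\subset F^{d+d'-2}$, and $\widetilde\Gamma$ induces $\Gamma$ on $A$.

The maximal ideal of $\mathcal K$ is $F^1=F^2$. Choose $f_0$ in it with symbol $q/2$. The degree 2 symbol of an element of this ideal is determined by its restriction to $\mathfrak s$. So $\theta f_0$ has symbol $q'/2$. The elements $\widetilde\Gamma(f_0,f_0)$ and $\widetilde\Gamma'(\theta f_0,\theta f_0)$ then have symbols $q$ and $q'$. Comparing their restrictions to $\mathfrak s$ gives $\varepsilon=1$. Thus $\theta$ intertwines $\widetilde\Gamma$ and $\widetilde\Gamma'$.

**4.3. The filtration.** The derivation $\widetilde\Gamma(f_0,-)$ preserves the filtration and acts on $A_d$ as multiplication by $d$. For $1\leq j\leq p$, let $N_j$ be its generalised eigenspace in $F^1$ with eigenvalue $j$. Then $N_j\subset F^j$, and $N_j$ maps onto $A_j$.

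By Theorem 2, $A$ is generated in degrees less than $p$. Descending induction on $d$ shows that, for $d\geq1$,
$$F^d=\sum_{j_1+\dots+j_t\geq d}N_{j_1}\cdots N_{j_t}.$$
The same description holds in $\mathcal K'$ using $\theta f_0$, so $\theta$ preserves the filtrations. It induces a graded isomorphism $A\to A'$, again written $\theta$, which commutes with $\Gamma$ and $\operatorname{res}$.

**4.4. Construction of the isomorphism.** Put $B(P,Q)=\operatorname{res}\Gamma(P,Q)=(\bar\nabla P,\bar\nabla Q)$. For $P\in A_{a+1}$ with $a\leq\ell$, Equation (1.1) lets us write
$$\bar\nabla P=\sum_b q^{(a-b)/2}\,u_b\otimes\xi_b,\qquad u_b\in M_b,$$
where $b\leq a$ and $b\equiv a\pmod2$. For such $b$ and for $v\in M_b$, Equation (1.2) gives
$$B(P,P_v)=\frac{\langle u_b,v\rangle}{2b+1}\,q^{(a+b)/2},\tag{4.1}$$
and this power of $q$ is non-zero.

So $\bar\nabla P$ has the form $u\otimes\xi_a$ exactly when $P$ is $B$-orthogonal to all invariants of smaller degree. By Proposition 3.2, the space of such $P$ maps onto $M_a$. By (4.1), the kernel of this map is the radical of $B$ on that space, and $B$ determines $\langle\,,\rangle$.

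This description is preserved by $\theta$. We obtain isometries $\alpha_a:M_a\to M'_a$ such that
$$\bar\nabla(\theta P_u)=\alpha_a(u)\otimes\xi_a .$$
By (3.2) they carry $\gamma$ to $\gamma'$. Hence $\alpha=\bigoplus_a\alpha_a\otimes\mathrm{id}$ is an isomorphism of Lie algebras. Any isomorphism inducing $\theta$ satisfies the displayed equation, which proves uniqueness.

**4.5. The isomorphism induces $\theta$.** Compose $\theta$ with the inverse of the based isomorphism induced by $\alpha$. We may then assume that $\mathfrak g'=\mathfrak g$ and that $\bar\nabla(\theta P_u)=\bar\nabla P_u$ for all $u$. We must show that $\theta$ is the identity.

*Step 1: $\theta$ is the identity on $A$.* By Theorem 2 it suffices to treat $A_d$ for $d\leq\ell+1$, and we use induction on $d$. Let $P\in A_d$, and suppose $f=\theta P-P$ is non-zero. Then $\operatorname{res}f=0$, and $B(f,P_v)=0$ for all $v$. By (4.1), $\bar\nabla f=0$, so $f$ has order $k\geq2$.

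Write $\partial_v=\Gamma(P_v,-)$, and take $v_i\in M_{b_i}$ with $b_i\geq2$. Then $\operatorname{res}\partial_{v_1}\cdots\partial_{v_k}f$ is the $k$-th derivative of $f_k$ in the directions $v_i\otimes\xi_{b_i}$. By Proposition 3.2 and (1.2), we can choose the $v_i$ so that this is a non-zero multiple of $q^{j+\sum b_i}$, where $2j+\sum b_i=d-k$. That power is non-zero, since its exponent is at most $d-k\leq\ell$.

On the other hand $b_i+1<d$, so $\theta P_{v_i}=P_{v_i}$ by induction. Thus $\theta$ commutes with each $\partial_{v_i}$, and $\operatorname{res}\partial_{v_1}\cdots\partial_{v_k}f=0$. This is a contradiction.

*Step 2: $\theta$ is the identity modulo $F^{p-1}$.* Suppose $\theta\neq\mathrm{id}$ on $\mathcal K$. Let $s$ be maximal such that $(\theta-1)F^d\subset F^{d+s}$ for all $d$. By Step 1, $s\geq1$. The map $\theta-1$ induces a non-zero operator $\delta$ of degree $s$ on $A$, satisfying
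$$\delta\Gamma(P,Q)=\Gamma(\delta P,Q)+\Gamma(P,\delta Q).$$
For $P\in A_d$ we have $\Gamma(q,P)=2dP$. Applying $\delta$ gives
$$2s\,\delta P=-\Gamma(\delta q,P).$$
Taking $P=q$ yields $4(s+1)\delta q=0$. If $s\leq p-2$, we conclude that $\delta q=0$ and then that $\delta=0$. Hence $s\geq p-1$.

*Step 3: $\theta$ fixes every simple object.* By (2.1), the algebra $Z=U(\mathfrak g)^{\mathfrak g}$ is a product of copies of $\mathbf k$, one for each simple object. Its associated graded for the PBW filtration is isomorphic to $A$. So $Z$ is generated by elements of PBW degree at most $\ell+1$.

Such an element $z$ acts on a simple $X$ by the scalar $\chi_X(z)/\dim X$. This depends only on $\chi_X$ modulo $F^{\ell+2}$. Since $\ell+2\leq p-1$, Step 2 shows that $X$ and $\theta X$ have the same central character. Hence $\theta X=X$, and Theorem 4.1 is proved. ∎

## 5. Connected categories and examples

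It remains to split a connected category into simple factors, and to recognise these factors in its Grothendieck ring.

**Proposition 5.1.** *Every connected symmetric fusion category has the form*
$$\mathcal C\simeq\mathsf{Vec}_\Lambda\boxtimes\mathsf{Rep}(\mathfrak g_1,\phi_1)\boxtimes\dots\boxtimes\mathsf{Rep}(\mathfrak g_n,\phi_n),$$
*where $\Lambda$ is a finite abelian $p$-group and the $\mathfrak g_j$ are simple linearly reductive Lie algebras.*

*Proof.* By [Os] and [De], we have $\mathcal C\simeq\mathsf{Rep}(G,\phi)$ for a finite group scheme $G$ in $\mathsf{Ver}_p$. Equation (2.1) holds for $G$, and $K(\mathcal C)\otimes\mathbf k=\mathcal O(G)^G$. This ring contains the idempotent of the identity component, so $G$ is connected. The factor $\mathbb Z/2$ of the fundamental group of $\mathsf{Ver}_p$ therefore maps trivially to $G$, and the fibre functor lands in $\mathsf{Ver}_p^+$.

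By [Ve], $G$ is determined by its Harish-Chandra pair $(G_0,\mathfrak g)$, and $\mathcal O(G)\cong\mathcal O(G_0)\otimes S((\mathfrak g/\mathfrak g_0)^*)$ as an algebra. Here $G_0$ is an ordinary infinitesimal group scheme with Lie algebra $\mathfrak g_0=\operatorname{Hom}(\mathbf 1,\mathfrak g)$. Let $m=\dim\mathfrak g_0$.

We compute de Rham cohomology in two ways, following [EH, §2]. The algebra $\mathcal O(G_0)$ has the form $\mathbf k[t_1,\dots,t_m]/(t_i^{p^{n_i}})$. By the dual of (C2), the other tensor factor contributes only $\mathbf 1$ below degree 3. Hence
$$H^1_{\rm dR}(G)\cong H^0_{\rm dR}(G)^{\oplus m}.$$
On the other hand, (2.1) gives $H^\bullet_{\rm dR}(G)=\bigoplus_XX^*\otimes H^\bullet(\mathfrak g,X)$. By Cartan's formula, the action of $\mathfrak g$ through the factors $X^*$ is zero on this cohomology. So only modules with zero $\mathfrak g$-action contribute, and
$$H^1_{\rm dR}(G)\cong H^0_{\rm dR}(G)\otimes H^1(\mathfrak g).$$

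It follows that $\mathfrak g/[\mathfrak g,\mathfrak g]\cong\mathbf 1^{\oplus m}$. Thus $\mathfrak h=[\mathfrak g,\mathfrak g]$ contains no copy of $\mathbf 1$. By semisimplicity it has a complementary ideal, which is central and must equal $\mathfrak g_0$.

The pair $(1,\mathfrak h)$ defines a subgroup of $G$ containing the image of $\phi$. Restriction $\mathcal C\to\mathsf{Rep}(\mathfrak h,\phi)$ is a surjective tensor functor, so its target is semisimple by [EO, Example 3.3(ii),(iii)].

By (C1), derivations of $\mathfrak h$ are inner. Since $\operatorname{Hom}(\mathbf 1,\mathfrak h)=0$, the ordinary automorphism group scheme of $\mathfrak h$ is therefore étale (compare [ACEOPS, §5]). So the connected group $G_0$ acts trivially on $\mathfrak h$, and $(G_0,\mathfrak g)=(G_0,\mathfrak g_0)\times(1,\mathfrak h)$.

By semisimplicity, $\mathfrak h$ is a direct sum of minimal ideals $\mathfrak g_j$. None is abelian, because $\mathfrak s$ acts non-trivially on each. Products of group schemes correspond to Deligne products of categories [CEO2, Theorem 4.2.1]. Finally, $G_0$ is connected and linearly reductive, so it is diagonalisable by Nagata's theorem. Its representation category is $\mathsf{Vec}_\Lambda$. ∎

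**5.2. Proof of Theorem 1.** Since $K(\mathcal C')\cong K(\mathcal C)$, both categories are connected. Decompose them by Proposition 5.1.

An invertible object of $\mathsf{Rep}(\mathfrak g_j,\phi_j)$ has underlying object $\mathbf 1$, and so is trivial. Thus $\Lambda$ is the group of invertible objects of $\mathcal C$.

A non-trivial $\mathfrak g_j$-module is faithful. Its matrix coefficients generate the local algebra $U(\mathfrak g_j)^*$, so by (2.1) it generates $\mathsf{Rep}(\mathfrak g_j,\phi_j)$. If $X\in\mathcal C$ is simple with $j$-th factor $X_j\neq\mathbf 1$, then $X\otimes X^*$ contains the non-trivial module $X_j\otimes X_j^*$. Hence the categories $\mathsf{Rep}(\mathfrak g_j,\phi_j)$ are exactly the minimal non-pointed fusion subcategories of $\mathcal C$.

A based isomorphism therefore matches the factors of $\mathcal C$ with those of $\mathcal C'$. On the pointed factor it is induced by a group isomorphism. On each other factor it is induced by an equivalence, by Theorem 4.1. The Deligne product of these equivalences is the one required. ∎

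For an adjoint simple algebraic group $G$ with Coxeter number less than $p$, the Verlinde category $\mathsf{Ver}_p(G)$ is the representation category of a linearly reductive Lie algebra [CEN, §3]. It is therefore connected, and we obtain the following.

**Corollary 5.3.** *For every such $G$, any symmetric fusion category over $\mathbf k$ with the fusion rules of $\mathsf{Ver}_p(G)$ is equivalent to $\mathsf{Ver}_p(G)$.*

**5.4. Examples.** For $\mathsf{Ver}_p(G)$, the product in Theorem 2 recovers the known count of root lattice weights in the fundamental alcove (compare [Ha]). For Newton's algebra $L_2\oplus L_{14}\oplus L_{26}$ in characteristic 29, it gives
$$\frac{28\cdot22\cdot16}{2\cdot8\cdot14}=44$$
simple objects. This equals the number of simple modules of the subregular $W$-algebra of type $E_8$ at level $-30+30/29$ [AvE, Table 3]. By Theorem 1, this category too is determined by its fusion rules.

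Theorem 2 also tests for linear reductivity using only the underlying object. The right side of (2.4) must be a polynomial, so for every $m\geq2$,
$$\#\{i: m\mid e_i+1\}\leq\#\{i: m\mid p-e_i\}.$$
Consider the three subregular algebras of length 4 and type $E$ found in [Ne, §6].

| Type | $p$ | $e_i+1$ | $p-e_i$ |
|---|---|---|---|
| $E_6(a_1)$ | 13 | 2, 3, 4, 6 | 12, 11, 10, 8 |
| $E_7(a_1)$ | 19 | 2, 4, 6, 9 | 18, 16, 14, 11 |
| $E_8(a_1)$ | 31 | 2, 6, 10, 15 | 30, 26, 22, 17 |

Each fails the inequality for $m=3$. So, unlike the example in characteristic 29, none of them is linearly reductive.

## References

[ACEOPS] I. Angiono, A. Czenky, P. Etingof, V. Ostrik, J. Plavnik, G. Sanmarco, *Lie algebras in symmetric tensor categories*, arXiv:2610.27492.

[Ad] J. C. Adams, *On the expression of the product of any two Legendre's coefficients by means of a series of Legendre's coefficients*, Proc. Roy. Soc. London 27 (1878).

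[AvE] T. Arakawa, J. van Ekeren, *Rationality and fusion rules of exceptional W-algebras*, arXiv:1905.11473.

[Bo] A. Borel, *Sur la cohomologie des espaces fibrés principaux et des espaces homogènes de groupes de Lie compacts*, Ann. of Math. 57 (1953).

[CEN] K. Coulembier, P. Etingof, J. Newton, *Finite symmetric algebras in tensor categories and Verlinde categories of algebraic groups*, arXiv:2502.10598.

[CEO1] K. Coulembier, P. Etingof, V. Ostrik, *Asymptotic properties of tensor powers in symmetric tensor categories*, arXiv:2301.09804.

[CEO2] K. Coulembier, P. Etingof, V. Ostrik, *Incompressible tensor categories*, Adv. Math. 457 (2024).

[De] P. Deligne, *Catégories tannakiennes*, The Grothendieck Festschrift II, Birkhäuser, 1990.

[EH] P. Etingof, S. Hu, *Chevalley–Eilenberg cohomology of linearly reductive Lie algebras in the Verlinde category*, arXiv:2608.01576.

[EO] P. Etingof, V. Ostrik, *Finite tensor categories*, Mosc. Math. J. 4 (2004).

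[Et] P. Etingof, *Koszul duality and the PBW theorem in symmetric tensor categories in positive characteristic*, Adv. Math. 327 (2018).

[Ha] M. Haiman, *Conjectures on the quotient ring by diagonal invariants*, J. Algebraic Combin. 3 (1994).

[KLV] D. Kazhdan, M. Larsen, Y. Varshavsky, *The Tannakian formalism and the Langlands conjectures*, arXiv:1006.3864.

[Ko] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963).

[KW] D. Kazhdan, H. Wenzl, *Reconstructing monoidal categories*, Adv. Soviet Math. 16 (1993).

[MW] L. Martirosyan, H. Wenzl, *Reconstruction of tensor categories of type $G_2$*, arXiv:2510.09922.

[Ne] J. Newton, *Small Lie algebras in the Verlinde category*, arXiv:2608.10585.

[Os] V. Ostrik, *On symmetric fusion categories in positive characteristic*, arXiv:1503.01492.

[TW] I. Tuba, H. Wenzl, *On braided tensor categories of type BCD*, arXiv:math/0301142.

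[Ve] S. Venkatesh, *Harish-Chandra pairs and affine algebraic group schemes in the Verlinde category*, Int. Math. Res. Not. (2023).
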